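\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\Av}{\mathbb{E}}
\newcommand{\wstar}{\overset{\mathrm{w}^*}{\to}}
\newcommand{\smallmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title[Primitive rational points: a short proof]{A short proof that primitive rational points on expanding horospheres equidistribute}
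\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for all dimensions and all denominators, of the joint equidistribution theorem conjectured by Marklof and established by Einsiedler, Mozes, Shah and Shapira. The only non-elementary input is mixing on the space of lattices. Measure classification, automorphic spectral theory and Weil's bound are not used.
\end{abstract}

\maketitle

\section{Main result}

\subsection{The main theorem}
Fix integers $m\ge n\ge1$ and put $d=m+n$. We identify $X_r=\SL_r(\bR)/\SL_r(\bZ)$ with the space of unimodular lattices in $\bR^r$, and write $x_0=\bZ^d\in X_d$. Using diagonal blocks of sizes $m$ and $n$, define three subgroups of $\SL_d(\bR)$,
\[
U=\left\{\smallmat{I&0\\ *&I}\right\},\qquad
V=\left\{\smallmat{I&*\\0&I}\right\},\qquad
H=\left\{\smallmat{h&*\\0&I}:h\in\SL_m(\bR)\right\},
\]
and for $y>0$ and $s\in\Mat_{n\times m}(\bR)$ put
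\[
a(y)=\smallmat{y^{-n/m}I&0\\0&yI},\qquad x_s=\smallmat{I&0\\ s&I}x_0.
\]
Let $\mm_{Ux_0}$, $\mm_{Vx_0}$, $\mm_{Hx_0}$ and $\mm_{X_m}$ be the invariant probability measures on the indicated homogeneous spaces. Set $\theta=\mm_{Hx_0}$ when $m>n$, and $\theta=\mm_{Vx_0}$ when $m=n$.

\begin{definition}
For $k\ge 1$, an integer $n\times m$ matrix is \emph{$k$-primitive} if the map $\bZ^m\to(\bZ/k\bZ)^n$ it induces is onto. We write $\cR_k$ for the set of such matrices modulo $k$.
\end{definition}

The points $x_{u/k}$, $u\in\cR_k$, are well defined and distinct. Let $\widetilde\mu_k$ be the uniform probability measure on the pairs $(x_{u/k},x_{u/k})$, and let $\widetilde a(k)=(I,a(k))$. We prove the main theorem of \cite{EMSS}.

\begin{theorem}[Einsiedler, Mozes, Shah and Shapira]\label{main}
The measures $\widetilde a(k)_*\widetilde\mu_k$ converge weak$^*$ to $\mm_{Ux_0}\times\theta$ as $k\to\infty$.
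\end{theorem}

Besides basic analysis we use two standard facts. One is the Howe--Moore theorem for $X_m$, stated in \S\ref{sec:hecke}. The other is the bound $\tau(k)=O_\eps(k^\eps)$ for the number of divisors of $k$.

\subsection{Earlier proofs}
The argument in \cite{EMSS} rests on the measure classification theorems of Ratner and Shah, a non-accumulation theorem, a disjointness argument, and the equidistribution of Hecke points \cite{COU,EO}. The cases $m=n=1$ and $m=n=2$ need separate treatment there.

A second proof, with a power saving, is due to El-Baz, Lee and Str\"ombergsson \cite{EBLS}, following \cite{LM,EHL} for $n=1$. It uses the bounds of Erd\'elyi and T\'oth \cite{ET} on matrix Kloosterman sums, further bounds for prime power moduli, the spectral estimates of \cite{COU}, and Rogers' integration formula.

The work closest to ours is \cite{EBLS}. From it we take the plan of splitting $\cR_k$ into $\GL_n(\bZ/k\bZ)$-orbits and applying Fourier analysis to each. Two things make the proof short. First, over a compact part of $X_m$ every non-trivial character leads to a matrix of large additive order, so a crude and elementary bound on the exponential sum is enough. Second, the Hecke points that occur can be treated directly by mixing. Unlike \cite{EBLS}, we obtain no rate of convergence. Other borrowed ideas are credited where they appear.

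\section{Outline and initial steps}

\subsection{The smallest case}
Let $e(x)=e^{2\pi ix}$, and let $\Av$ denote the average over a finite set. When $m=n=1$, Theorem~\ref{main} says that the points $(u/k,u^{-1}/k)$, for $u\in(\bZ/k\bZ)^\times$, equidistribute in $(\bR/\bZ)^2$. As Marklof observed (see \cite[\S2.1]{EMSS}), this follows from cancellation in the normalized Kloosterman sums
\begin{equation}\label{kl}
S(a,b)=\Av_{t\in(\bZ/k\bZ)^\times}e\bigl((at+bt^{-1})/k\bigr).
\end{equation}
In general the same picture appears over each point of a finite subset of $X_m$, as we now explain.

\subsection{A basic lemma and the plan of the proof}
Let $\bT^{m\times n}=\Mat_{m\times n}(\bR/\bZ)$, and define $\bT^{n\times m}$ likewise. For $h\in\SL_m(\bR)$ and $t\in\bT^{m\times n}$ put
\[
[h,t]=\smallmat{h&ht\\0&I}x_0\in Hx_0 .
\]
Then $[h\gamma,t]=[h,\gamma t]$ for $\gamma\in\SL_m(\bZ)$. So for $f\in C_c(Ux_0\times X_d)$ the formula
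\[
\bar f(h\bZ^m)=\int_{\bT^{n\times m}}\int_{\bT^{m\times n}}f(x_s,[h,t])\,dt\,ds
\]
defines a bounded continuous function on $X_m$. Since $\smallmat{h'&v'\\0&I}[h,t]=[h'h,\,t+(h'h)^{-1}v']$, integrating over $t$ and then over $h\bZ^m\in X_m$ gives an $H$-invariant probability measure on $Hx_0$. Hence
\begin{equation}\label{haar}
(\mm_{Ux_0}\times\theta)(f)=\nu(\bar f),\qquad\text{where }\
\nu=\begin{cases}\mm_{X_m}&\text{if }m>n,\\ \delta_{\bZ^m}&\text{if }m=n.\end{cases}
\end{equation}

For $u\in\cR_k$ the group
\[
L_u=\{p\in\bZ^m:up\equiv0\bmod k\}
\]
has index $k^n$ in $\bZ^m$, so $y_u=k^{-n/m}L_u$ is a point of $X_m$. Put $G_k=\GL_n(\bZ/k\bZ)$. This group acts freely on $\cR_k$ by left multiplication. Two elements of $\cR_k$ lie in one orbit exactly when they have the same kernel $L_u$.

\begin{lemma}[Basic Lemma]\label{basic}
Let $u\in\cR_k$ and write $y_u=h\bZ^m$ with $h\in\SL_m(\bR)$. Put $P=k^{n/m}h$, so that $L_u=P\bZ^m$, and choose an integer matrix $v$ with $uv\equiv I\bmod k$. Then the columns of $P$ and $v$ together generate $\bZ^m$, the matrix $z=kP^{-1}v$ is integral, and
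\[
a(k)x_{gu/k}=[h,\,zg^{-1}/k]\qquad\text{for all }g\in G_k.
\]
\end{lemma}

The proof of Theorem~\ref{main}, given in \S\ref{sec:proof}, has three steps.
\begin{enumerate}
\item[Step 1.] The average of $f$ over the $G_k$-orbit of $u$ is close to $\bar f(y_u)$, uniformly for $y_u$ in a compact set. This uses \S\ref{sec:kl}.
\item[Step 2.] The points $y_u$ equidistribute with respect to $\nu$. This uses \S\ref{sec:hecke}.
\item[Step 3.] We average the result of Step 1 over $u$ and apply \eqref{haar}.
\end{enumerate}

\subsection{Proof of the Basic Lemma}
For $p\in\bZ^m$ and $c\in\bZ^n$, the congruence $up\equiv c\bmod k$ holds if and only if $p\in P\bZ^m+vc$. This gives the first claim. The second holds because $k\bZ^m\subset P\bZ^m$. Next, taking an integer representative of $u$, we have
\begin{align*}
a(k)x_{u/k}&=\smallmat{k^{-n/m}I&0\\u&kI}\bZ^d
=\bigl\{(k^{-n/m}p,c):(p,c)\in\bZ^d,\ up\equiv c\bmod k\bigr\}\\
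&=\smallmat{k^{-n/m}P&k^{-n/m}v\\0&I}\bZ^d=[h,z/k].
\end{align*}
Finally, replace $(u,v)$ by $(gu,vg^{-1})$ and keep the same $P$. \qed

\section{Kloosterman averages}\label{sec:kl}

For $A,B\in\Mat_n(\bZ/k\bZ)$ let
\[
K(A,B)=\Av_{g\in G_k}e\bigl(\tr(Ag+Bg^{-1})/k\bigr).
\]
We bound this by combining two known devices. One is averaging over scalar matrices, used over finite fields in \cite{FHLOS}. The other is Kloosterman's fourth moment \cite{Kl}.

\begin{lemma}\label{kloos}
If $A$ or $B$ has additive order $r$, then $|K(A,B)|^4\le 2\tau(k)^{n+6}/r$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(k)$. By the symmetry $g\mapsto g^{-1}$ we may suppose that $A$ has order $r$. Then the image of the homomorphism $g\mapsto\tr(Ag)$ from $\Mat_n(\bZ/k\bZ)$ to $\bZ/k\bZ$ has $r$ elements. Also
\begin{equation}\label{density}
|G_k|=k^{n^2}\prod_{p\mid k}\prod_{j=1}^n(1-p^{-j})\ge k^{n^2}\tau^{-n}.
\end{equation}
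So $\tr(Ag)$ takes any given value on a proportion at most $\tau^n/r$ of $G_k$.

Replacing $g$ by $tg$ and averaging over $t\in(\bZ/k\bZ)^\times$ gives $K(A,B)=\Av_gS(\tr Ag,\tr Bg^{-1})$, with $S$ as in \eqref{kl}. By H\"older's inequality and orthogonality,
\begin{equation}\label{fourth}
|K(A,B)|^4\le\frac{\tau^n}{r}\sum_{a,b\bmod k}|S(a,b)|^4=\frac{\tau^n}{r}\cdot\frac{k^2N}{\varphi(k)^4},
\end{equation}
where $N$ counts the quadruples of units modulo $k$ satisfying
\[
t_1+t_2=t_3+t_4,\qquad t_1^{-1}+t_2^{-1}=t_3^{-1}+t_4^{-1}.
\]
Clearing denominators and eliminating $t_4$ yields
\[
(t_1+t_2)(t_1-t_3)(t_2-t_3)\equiv0\bmod k.
\]
Thus there is a factorization $k=k_1k_2k_3$ such that $k_i$ divides the $i$-th factor. There are at most $\tau^2$ factorizations, and each allows $k^2$ values for the triple of factors. Each such triple determines $2t_1$, and so comes from at most two triples $(t_1,t_2,t_3)$. Hence $N\le2\tau^2k^2$. The case $n=1$ of \eqref{density} gives $\varphi(k)\ge k/\tau$, and the lemma follows from \eqref{fourth}.
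\end{proof}

\section{Hecke points}\label{sec:hecke}

In this section $m>n$, and we write $X=X_m$ and $\mm=\mm_{X_m}$. Let $\cC$ be the space of continuous real functions on $X$ that are constant outside a compact set. Every $F\in\cC$ satisfies $\|F\circ g-F\|_\infty\to0$ as $g\to I$ in $\SL_m(\bR)$.

For $F\in\cC$ and $x\in X$, let $T_kF(x)$ be the average of $F(k^{-n/m}x')$ over the subgroups $x'<x$ with $x/x'\cong(\bZ/k\bZ)^n$. Define a probability measure $\nu_k$ on $X$ by $\nu_k(F)=T_kF(\bZ^m)$. Clearly
\begin{equation}\label{commute}
T_k(F\circ g)=(T_kF)\circ g\qquad\text{for }g\in\SL_m(\bR).
\end{equation}
In particular $\nu_k$ is invariant under $\SL_m(\bZ)$.

\begin{theorem}\label{hecke}
We have $\nu_k\wstar\mm$ as $k\to\infty$.
\end{theorem}

This is a special case of the results of \cite{COU,EO}; see also \cite{GM}. We prove it using only the following form of the Howe--Moore theorem (\cite{HM}, \cite[Chapter III]{BM}): if $F\in L^\infty(\mm)$ and $\rho\in L^1(\mm)$, then
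\begin{equation}\label{mixing}
\int_XF(gx)\rho(x)\,d\mm(x)\to\mm(F)\,\mm(\rho)\qquad\text{as }g\to\infty\text{ in }\SL_m(\bR).
\end{equation}

\subsection{Two consequences of mixing}
Put $D=n(m-n)$ and identify $\Mat_{n\times(m-n)}(\bR)$ with $\bR^D$. For $s\in\bR^D$ and $q\ge1$ let
\[
w_s=\smallmat{I_n&s\\0&I_{m-n}},\qquad c_q=q^{-n/m}\smallmat{qI_n&0\\0&I_{m-n}},
\]
so that $w_sc_q=c_qw_{s/q}$. Define $M:\cC\to\cC$ by
\[
MF(x)=\int_{[0,1]^D}F(w_sx)\,ds,
\]
and note that $\mm(MF)=\mm(F)$. The first lemma is classical, and its proof is the thickening argument of Margulis \cite{Ma}.

\begin{lemma}\label{horo}
For $F\in\cC$ we have $\int_{[0,1]^D}F(c_qw_s\bZ^m)\,ds\to\mm(F)$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Let $Q<\SL_m(\bR)$ be the group of block lower triangular matrices, with blocks of sizes $n$ and $m-n$. Let $Q_\delta$ consist of those $g\in Q$ for which all entries of $g-I$ are less than $\delta$ in absolute value. Then $c_qQ_\delta c_q^{-1}\subset Q_\delta$. Given $\eps>0$, fix a small $\delta$ with $\|F\circ g-F\|_\infty\le\eps$ for all $g\in Q_\delta$.

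Choose $g\in Q_\delta$ according to normalized Haar measure of $Q$, and independently choose $s\in[0,1]^D$ uniformly. The map $(g,s)\mapsto gw_s$ is a diffeomorphism of $Q\times\bR^D$ onto an open subset of $\SL_m(\bR)$. So the distribution of $gw_s\bZ^m$ has a density with respect to $\mm$. By \eqref{mixing}, the mean of $F(c_qgw_s\bZ^m)$ tends to $\mm(F)$. Since $c_qg=(c_qgc_q^{-1})c_q$, this mean is within $\eps$ of the integral in the statement.
\end{proof}

The second lemma turns an upper bound into equidistribution. Arguments of this kind are familiar for discrete subsets of horocycles; compare \cite{Ve} and the introduction of \cite{ELS}. Fix $\gamma=w_{b_0}$ with $0\ne b_0\in\bZ^D$.

\begin{lemma}\label{criterion}
Let $(\sigma_j)$ be a sequence of $\gamma$-invariant probability measures on $X$. Suppose there is a constant $C$ such that
\[
\limsup_j\sigma_j(MF)\le C\,\mm(F)\qquad\text{for all non-negative }F\in\cC.
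\]
Then $\sigma_j\wstar\mm$.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma_j(f)\to0$ for every $f\in\cC$ with $\mm(f)=0$. Given $\eps>0$, choose $\delta\in(0,1]$ with $\|f\circ w_s-f\|_\infty\le\eps$ for $s\in[0,\delta]^D$. For $R\ge1$ let
\[
F_R=\Bigl|\frac1R\sum_{i=1}^Rf\circ\gamma^i\Bigr|\in\cC.
\]
Because $\gamma$ commutes with $w_s$, we have $F_R\le\eps+F_R\circ w_s$ for $s\in[0,\delta]^D$, whatever the value of $R$. Averaging over these $s$ gives $F_R\le\eps+\delta^{-D}MF_R$. By invariance $|\sigma_j(f)|\le\sigma_j(F_R)$, and therefore
\[
\limsup_j|\sigma_j(f)|\le\eps+C\delta^{-D}\mm(F_R).
\]
Expanding the square and applying \eqref{mixing} to the powers of $\gamma$ shows that $\mm(F_R)^2\le\mm(F_R^2)\to0$ as $R\to\infty$. Let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{hecke} for prime powers}\label{sec:pp}
The subgroups $x'<\bZ^m$ with quotient $(\bZ/q\bZ)^n$ are exactly the groups $L_u$, $u\in\cR_q$. So $\nu_q$ is the uniform measure on the set $\{y_u:u\in\cR_q\}$.

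The matrices $u=(I_n,-b)$, with $b\in(\bZ/q\bZ)^D$, lie in different $G_q$-orbits and have $y_u=w_bc_q\bZ^m$. Let $\beta_q$ be the uniform probability measure on these $q^D$ points. It is $\gamma$-invariant, and
\[
\beta_q(MF)=q^{-D}\int_{[0,q]^D}F(w_sc_q\bZ^m)\,ds=\int_{[0,1]^D}F(c_qw_s\bZ^m)\,ds.
\]
Lemmas~\ref{horo} and~\ref{criterion} give $\beta_q\wstar\mm$.

Now let $q$ be a power of a prime $p$. Any $u\in\cR_q$ has $n$ columns forming a matrix that is invertible modulo $p$, hence modulo $q$. Let $\Sigma$ be the finite group of signed permutation matrices in $\SL_m(\bZ)$. For some $\sigma\in\Sigma$ and $g\in G_q$ the matrix $gu\sigma$ has the form $(I_n,-b)$, and then $y_u=\sigma w_bc_q\bZ^m$. Each atom of $\nu_q$ has mass at most $q^{-D}$, so
\[
\nu_q\le\sum_{\sigma\in\Sigma}\sigma_*\beta_q .
\]
Consequently $\limsup_q\nu_q(MF)\le|\Sigma|\,\mm(F)$ for non-negative $F\in\cC$. A second application of Lemma~\ref{criterion} shows that $\nu_q\wstar\mm$ along the prime powers.

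\subsection{Proof of Theorem~\ref{hecke} in general}
Write $k=q\ell$, where $q$ is the largest prime power dividing $k$. Then $\gcd(q,\ell)=1$ and $k\le q!$, so $q\to\infty$ with $k$. By the Chinese remainder theorem, the subgroups $x''<x$ with quotient $(\bZ/k\bZ)^n$ correspond bijectively to the chains $x''<x'<x$ with $x/x'\cong(\bZ/q\bZ)^n$ and $x'/x''\cong(\bZ/\ell\bZ)^n$. Thus
\[
\nu_k(F)=\nu_q(T_\ell F)\qquad\text{for }F\in\cC.
\]

Fix $F$. The functions $T_\ell F$, $\ell\ge1$, are bounded by $\|F\|_\infty$. They are equicontinuous, since \eqref{commute} gives $\|(T_\ell F)\circ g-T_\ell F\|_\infty\le\|F\circ g-F\|_\infty$. Also by \eqref{commute}, the functional $F\mapsto\mm(T_\ell F)$ is an $\SL_m(\bR)$-invariant probability measure, so $\mm(T_\ell F)=\mm(F)$.

Given $\eps>0$, take $\chi\in C_c(X)$ with $0\le\chi\le1$ and $\mm(1-\chi)<\eps$. By the Arzel\`a--Ascoli theorem the family $\{\chi T_\ell F\}_\ell$ is precompact in the supremum norm. By \S\ref{sec:pp}, therefore, $(\nu_q-\mm)(\chi T_\ell F)\to0$ uniformly in $\ell$, and $\nu_q(1-\chi)<\eps$ for large $q$. It follows that
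\[
\limsup_k|\nu_k(F)-\mm(F)|=\limsup_k|(\nu_q-\mm)(T_\ell F)|\le2\eps\|F\|_\infty.
\]
As $\eps$ is arbitrary, Theorem~\ref{hecke} is proved. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We return to arbitrary $m\ge n\ge1$. Fix $f\in C_c(Ux_0\times X_d)$, and for $u\in\cR_k$ let
\[
\Delta_k(u)=\Av_{g\in G_k}f\bigl(x_{gu/k},a(k)x_{gu/k}\bigr)-\bar f(y_u).
\]

\subsection{Step 1}
Let $\Omega\subset X_m$ be compact. We show that $\Delta_k(u)\to0$ as $k\to\infty$, uniformly over those $u\in\cR_k$ with $y_u\in\Omega$.

Choose a compact set $\Omega'\subset\SL_m(\bR)$ whose image contains $\Omega$, and apply Lemma~\ref{basic} with $h\in\Omega'$. Writing $\psi(h,s,t)=f(x_s,[h,t])$, we get
\[
\Delta_k(u)=\Av_{g\in G_k}\psi(h,gu/k,zg^{-1}/k)-\iint\psi(h,s,t)\,dt\,ds.
\]
The function $\psi$ is continuous on the compact space $\Omega'\times\bT^{n\times m}\times\bT^{m\times n}$. By the Stone--Weierstrass theorem it is enough to treat, in place of $\psi$, the functions
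\[
\phi(h)\,e\bigl(\tr(s\xi)+\tr(\eta t)\bigr),
\]
where $\phi\in C(\Omega')$, $\xi\in\Mat_{m\times n}(\bZ)$ and $\eta\in\Mat_{n\times m}(\bZ)$ are fixed. If $\xi$ and $\eta$ both vanish, the difference above is zero. Otherwise it equals $\phi(h)K(u\xi,\eta z)$, and we bound the order of $u\xi$ or of $\eta z$ from below.

Suppose $\xi\ne0$, and let $r$ be the additive order of $u\xi$ modulo $k$. The columns of $r\xi$ lie in $L_u=P\bZ^m$. Hence
\[
rP^{-1}\xi=rk^{-n/m}h^{-1}\xi
\]
is a non-zero integer matrix.

Suppose $\eta\ne0$, and let $r$ be the additive order of $\eta z$ modulo $k$. Then $r\eta P^{-1}v=r\eta z/k$ is integral, and so is $r\eta P^{-1}P$. The columns of $v$ and $P$ generate $\bZ^m$. Hence
\[
r\eta P^{-1}=rk^{-n/m}\eta h^{-1}
\]
is a non-zero integer matrix.

A non-zero integer matrix has an entry of absolute value at least $1$, and $h^{-1}$ is bounded on $\Omega'$. In both cases, then, $r\ge ck^{n/m}$, where $c>0$ depends only on $\Omega'$, $\xi$ and $\eta$. Lemma~\ref{kloos} and the divisor bound give
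\[
|K(u\xi,\eta z)|^4\le2c^{-1}\tau(k)^{n+6}k^{-n/m}\to0,
\]
as required.

\subsection{Step 2}
Let $\nu_k$ be the distribution of $y_u$ for a uniformly chosen $u\in\cR_k$. We show that $\nu_k\wstar\nu$.

If $m=n$, then $L_u=k\bZ^m$ for all $u$, so $\nu_k=\delta_{\bZ^m}=\nu$. If $m>n$, each subgroup of $\bZ^m$ with quotient $(\bZ/k\bZ)^n$ equals $L_u$ for exactly $|G_k|$ elements $u$. So $\nu_k$ is the measure of \S\ref{sec:hecke}, and Theorem~\ref{hecke} applies.

Since $\nu$ is a probability measure, the sequence $(\nu_k)$ is tight, and the convergence extends to bounded continuous functions.

\subsection{Step 3}
Each $g\in G_k$ permutes $\cR_k$, so
\[
\bigl(\widetilde a(k)_*\widetilde\mu_k\bigr)(f)=\nu_k(\bar f)+\Av_{u\in\cR_k}\Delta_k(u).
\]
By Step 2 and \eqref{haar}, the first term tends to $(\mm_{Ux_0}\times\theta)(f)$. Given $\eps>0$, Step 2 also provides a compact set $\Omega$ with $\nu_k(X_m\setminus\Omega)<\eps$ for all $k$. By Step 1 the second term is then at most $o(1)+2\eps\|f\|_\infty$ in absolute value. As $\eps$ is arbitrary, Theorem~\ref{main} follows. \qed

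\end{document}
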